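# The Space Complexity of Search for a Needle in a Data Stream

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the needle problem, a procedure reads $n$ random symbols and must decide whether an unknown symbol has been planted at each position with probability $p$. With $k$ passes, $\Omega(1/(kp^2n))$ bits of memory are known to be necessary. This bound was known to be attained in one pass when $p^2n\le1/\log^3n$. The remaining range, which contains the critical value $p=n^{-1/2}$, was open. We show that the known bound is not tight there: besides the memory spent finding the needle, a procedure must spend memory confirming it. For any number of passes and error probability $\delta$, the space complexity is
$$\Theta\left(\frac{\log(1/\delta)}{kp^2n}+\log\log n\right)$$
whenever $kp^2n\le(\log n)^{0.99}$ and $pn$ is at least polylogarithmic in $n/\delta$. At $p=n^{-1/2}$, the one-pass complexity is $(1+o(1))\log_2\log n$ bits. The upper bound comes from a series of sequential tests. The lower bound also shows that composable sketches need $\Omega(\log n/(p^2n))$ bits.

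## I. Introduction

This paper concerns the memory needed to detect one slightly over-represented symbol in a random stream. Let $X_1,\dots,X_n$ be symbols from an alphabet of size $t$. Under the null hypothesis they are independent and uniform. Under the alternative, an unknown symbol $\alpha$, the *needle*, replaces each $X_j$ independently with probability $p$. A procedure reads the stream $k$ times and keeps $s$ bits between symbols. It must name the correct hypothesis with probability at least $1-\delta$.

The problem can be viewed as a search over populations. Cut the stream into windows of about $1/p$ symbols, and the alphabet into about $1/p$ cells. In each window, a cell is either hit or missed. With suitable constants, a typical cell is usually missed and the cell of the needle is usually hit. We therefore have about $1/p$ coins, of which at most one is atypical, and about $pn$ windows in which to observe them. Memory limits how many coins can be watched at once.

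Malloy, Tang and Nowak [1] showed that the cost of such a search has two parts. Sequential tests discard a typical population after a constant expected number of observations, and this sets the cost of *finding* an atypical one. A logarithmic number of observations is needed only to *confirm* it. Their lower bound has the same two parts, one for each direction of the Kullback–Leibler divergence.

Our main result is that the space complexity of the needle problem splits in the same way. Finding the needle takes order $\log(1/\delta)/(kp^2n)$ bits. Confirming it takes about $\log(\log n/(kp^2n))$ bits. In our procedure the second term pays for remembering which cell is being confirmed, and we prove that no procedure can avoid it.

We first give the two lower bounds. We then describe a deterministic series of sequential tests that matches them. For fixed $\delta$ the bounds agree up to a constant factor, except when $kp^2n$ is within a factor $(\log\log n)^2$ of $\log n$. In that window they differ by an additive $O(\log\log\log n)$. Finally, we show that composable sketches, and procedures that do not know their position in the stream, need more memory.

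### A. Motivating Applications

The needle problem is a standard hard instance for estimating frequency moments of randomly ordered streams [2]–[4]. When $p$ is a large multiple of $n^{1/q-1}$, the needle changes the $q$th moment by a constant factor. The problem is also used to study the tradeoff between samples and memory in statistical estimation [5].

The value $p=n^{-1/2}$ is where the needle becomes an $\ell_2$ heavy hitter. There the natural test hashes the symbols to signs and adds them, which takes order $\log n$ bits. The open range asks how far a procedure can improve on counting.

### B. Related Work

Lovett and Zhang [3] proved $ksp^2n\log n=\Omega(1)$ for $t=\Omega(n^2)$. The closest work is that of Braverman, Garg, Li, Wang, Woodruff and Zhang [2], who proved three results:

- $ksp^2n=\Omega(1)$ for $t\ge100n$ and constant error.
- One pass and $O(1/(p^2n))$ bits suffice when $p\le(n\log^3n)^{-1/2}$.
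- With a clock, $O(\log\log n\cdot\log\log\log n)$ bits suffice when $p\ge n^{-1/2}$.

They identify $p>(n\log^3n)^{-1/2}$ as the remaining gap. To our knowledge, no lower bound growing with $n$ was known at $p=n^{-1/2}$ in their model. Our first lower bound adds the optimal dependence on $\delta$ to theirs. The second lower bound is the main new step.

Several ingredients are borrowed. Testing small parts of the alphabet and dropping unpromising candidates is common to [2], [6], [7]. Capped counters for testing go back to Hellman and Cover [8], and stopped likelihood ratios to Wald [9]. Cutting the stream into intervals with one needle each is from [3], and the product form of transcripts is standard [10]. Planting at only a fraction of the selected positions follows an idea of Kamath, Price and Woodruff [11]. Lemma 4 adapts the scale-by-scale accounting of information in [7]. The exponent $1/3$ in Lemma 5 was found for the coin problem in [12]. All of our lemmas are proved here.

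## II. Problem Setup

Let $P_0$ be the uniform distribution on $[t]^n$. For $T\subseteq[n]$, let $P_{\alpha,T}$ set $X_j=\alpha$ for $j\in T$ and leave the other symbols independent and uniform. Let $P_\alpha$ be the average of $P_{\alpha,T}$ when $T$ contains each position independently with probability $p$. Let $P_1$ be the average of $P_\alpha$ over uniform $\alpha\in[t]$.

A *$k$-pass procedure with $S$ states* has an initial state, an output rule for the final state, and a transition map $[S]\times[t]\to[S]$ for each pass and position. These may be drawn at random, independently of the stream. Transitions may depend on the position, so the procedure has a *clock*, as in the third result of [2] above. Section V treats procedures without one.

The space of a procedure is $s=\log S$. It has error at most $\delta$ if
$$P_0(\text{output }1)\le\delta\qquad\text{and}\qquad P_1(\text{output }0)\le\delta .$$
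Let $s^*$ be the least space of such a procedure. We write
$$\lambda=p^2n,\qquad \mu=k\lambda,\qquad L=\lceil\log(1/\delta)\rceil,\qquad r=\lceil\log(n/\delta)\rceil .$$
Here $\log$ has base 2. Divergence $D(\cdot\|\cdot)$ and mutual information $\mathbb I(\cdot\,;\cdot)$ are in nats, and mutual information is always computed under $P_0$.

**Assumption 1.** $1/n\le p\le1/2$, $0<\delta\le1/3$, and $n$ exceeds an absolute constant.

**Assumption 2.** $t\ge n$ and $pn\ge2^{14}r^3$.

Assumption 1 holds throughout. Assumption 2 is used only for upper bounds. Some lower limit on $pn$ is unavoidable, since nothing is planted with probability $(1-p)^n$.

## III. Lower Bound for Any Procedure

The following theorem holds for every alphabet size and every number of passes.

**Theorem 1.** *Any $k$-pass procedure with error at most $\delta$ satisfies*
$$s\ge\frac{\log(1/\delta)}{108\,\mu}\tag{1}$$
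*and*
$$s+\log s\ge\log\frac{\log n}{\mu}-17.\tag{2}$$

*Proof.* For (1), see Appendix A. Inequality (2) is derived from Theorem 2 below. ∎

Inequality (1) is the cost of finding the needle. It comes from the divergence of the null from the alternative, which controls missed detections. Inequality (2) is the cost of confirmation, and it comes from the opposite divergence.

The second bound is a case of a more general statement. Let $f:[t]^n\to\{0,1\}$ and let $I\subseteq[n]$ be an interval. Call two strings on $I$ *equivalent* if exchanging them never changes $f$, whatever the symbols outside $I$ may be.

**Theorem 2. Confirmation.** *Suppose that $P_1(f=1)-P_0(f=1)\ge1/3$, and that every interval has at most $e^H$ equivalence classes. Then*
$$H\ge10^{-5}\,\frac{\ln n}{\lambda}.$$

*Proof.* See Appendix B. ∎

To obtain (2), fix the random choices of the procedure so that its output $f$ satisfies $P_1(f=1)-P_0(f=1)\ge1/3$. In each pass, a string on $I$ induces a map from $[S]$ to $[S]$. Strings that induce the same $k$ maps are equivalent, so we may take $H=kS\ln S$. Theorem 2 gives $s2^s\ge10^{-5}(\log n)/\mu$, and (2) follows.

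The number of passes appears in (2) only inside the logarithm. Extra passes divide the cost of finding the needle, but they do little for the cost of confirming it.

## IV. A Series of Sequential Tests

The procedure runs one test per cell, with staggered starting times. Each test keeps a score that rises on a hit and falls on a miss, like the test for a biased coin in [1]. Two changes control the memory. The score is capped, and a quota limits the number of tests in progress, with priority given to older tests.

Fix an integer $h$ with $1\le h\le\lceil\log r\rceil$. The main case is $h=1$. Set
$$W=\lceil7h/p\rceil,\qquad B=2^{11}W,\qquad N=\Big\lfloor\frac{n}{2LW}\Big\rfloor,$$
$$\nu=\frac{\lceil B/k\rceil}{N},\qquad M=8\lceil\nu\rceil,\qquad d=\Big\lceil\frac{\log r}{h}\Big\rceil .$$

Split the alphabet into $B$ cells of size at most $\lceil t/B\rceil$. Assign each cell to one pass, with at most $\lceil B/k\rceil$ cells per pass, and number the cells of each pass from zero. Cut the stream into $L$ *rounds*, each made of $2N$ windows of $W$ symbols, and ignore any symbols left over. The *age* of a cell is the number of windows for which it has been observed in the current round.

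**Algorithm 1.** In each round of each pass, begin with no live cells. For $w=0,\dots,2N-1$:

1. Make every cell $i$ of this pass with $\lfloor i/\nu\rfloor=w$ live, with score 1.
2. List the live cells by increasing number. Drop every cell whose position in this list exceeds $\lceil M2^{-a}\rceil$, where $a$ is its age.
3. Read window $w$, keeping one flag per live cell to record whether it is hit.
4. Add 1 to the score of each flagged cell, up to a maximum of $d$. Subtract 1 from the other scores. Drop the cells with score 0.
5. If a live cell has reached age $r$, stop and output 1.

If all passes end without stopping, output 0.

**Theorem 3.** *Under Assumption 2, Algorithm 1 errs with probability at most $\delta$ under $P_0$ and under every $P_\alpha$. Its space satisfies*
$$s\le C\Big(1+\frac{h^2L}{\mu}\Big)+\log\Big(1+\frac{h^2Lr}{\mu}\Big)+\log\Big\lceil\frac{\log r}{h}\Big\rceil\tag{3}$$
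*for an absolute constant $C$.*

*Proof.* See Appendix C. ∎

The first term in (3) stores all live cells but the oldest. The other two terms store the identity and the score of the oldest cell. Comparison with Theorem 1 gives the space complexity.

**Corollary 1. Space complexity.** *Fix $\gamma\in(0,1)$. Under Assumption 2, if $\mu\le(\log n)^{1-\gamma}$, then*
$$s^*=\Theta\Big(\frac{\log(1/\delta)}{kp^2n}+\log\log n\Big),$$
*with constants depending only on $\gamma$.*

*Proof.* Inequality (2) gives $2s\ge\gamma\log\log n-17$. Together with (1) and $s\ge1$, this proves the lower bound. For the upper bound, take $h=1$ in (3). Since $\mu\le\log n$, we have $r\le2(1+L/\mu)\log n$. Every term of (3) is therefore $O(L/\mu+\log\log n)$. ∎

**Corollary 2. Fixed error probability.** *Fix $\delta$, and let Assumption 2 hold.*

*(a) If $\mu\ge1$, then*
$$\Big|\,s^*-\max\Big\{0,\log\frac{\log n}{\mu}\Big\}\Big|\le\log\log\log n+O(1).$$

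*(b) If $\mu\le\log n/\log\log n$ or $\mu\ge(\log n)(\log\log n)^2$, then*
$$s^*=\Theta\Big(\frac1\mu+\log\Big(2+\frac{\log n}{\mu}\Big)\Big).$$

*Proof.* The upper bound in (a) is (3) with $h=1$. It implies $\log s^*\le\log\log\log n+O(1)$, and then (2) gives the lower bound.

In the first range of (b), we have $\log\log\log n\le\log((\log n)/\mu)$, so (3) with $h=1$ matches Theorem 1. In the second range, (3) with $h=\lceil\log r\rceil$ gives $s=O(1)$. ∎

**Remark 1.** Between the two ranges of part (b), we prove only the additive estimate (a). There $s^*=O(\log\log\log n)$, and we do not determine its order.

**Remark 2.** A single round may miss the needle with constant probability. As in [1], accepting this loss is what allows typical cells to be dropped so quickly. Repetition over rounds restores the reliability.

## V. Limitations of Sketches and of Procedures Without a Clock

A *composable sketch*, once its random choices are fixed, assigns a value to each string. The value of a concatenation must be determined by the values of its two parts, and the output is a function of the value of the stream. Linear sketches of the frequency vector are examples. Strings with the same value are equivalent in the sense of Section III, so Theorem 2 applies directly.

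**Corollary 3. Composable sketches.** *A composable sketch with error at most $1/3$ uses at least $10^{-5}(\log n)/(p^2n)$ bits.*

For $p^2n\le1/\log\log n$, this exceeds the $O(1/(p^2n))$ bits of Algorithm 1 by a factor of order $\log n$. The gap parallels the one between fixed-sample and sequential tests in [1].

A one-pass procedure is *unclocked* if it uses the same, possibly randomized, transition rule at every position. The rule itself may be drawn at random in advance.

**Theorem 4. Unclocked procedures.** *An unclocked one-pass procedure with error at most $1/3$ satisfies*
$$s\ge\frac17\log\frac1{p^3n}-4.$$

*Proof.* See Appendix D. ∎

**Remark 3.** A clock can be stored in $O(\log n)$ bits. Thus, under Assumption 2 and for $p\le n^{-1/3-\gamma}$ with fixed $\gamma>0$, Theorems 1, 3 and 4 show that the unclocked one-pass complexity is $\Theta(\log(1/\delta)/(p^2n)+\log n)$.

## VI. Examples

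**Example 1.** *The critical needle.* Let $p=n^{-1/2}$, $t\ge n$ and $\delta=1/3$. The previous one-pass bounds were $\Omega(1)$ and $O(\log\log n\cdot\log\log\log n)$. Corollary 2 gives
$$s^*=\log\log n+O(\log\log\log n).$$
With $\lceil(\log n)^\beta\rceil$ passes, where $0\le\beta<1$, it gives $s^*=(1-\beta+o(1))\log\log n$. Without a clock, the one-pass complexity is $\Theta(\log n)$.

**Example 2.** *Sketching frequency moments.* Fix $q>2$, and let $F_q$ be the sum of the $q$th powers of the symbol counts. Take $t=n$ and $p=An^{1/q-1}$ for a large constant $A$. Under $P_0$, we have $\mathbb EF_q=O_q(n)$. Under $P_1$, we have $F_q\ge(A/2)^qn$ with probability tending to one.

A factor-two estimate of $F_q$ that is correct with probability $0.9$ therefore solves the needle problem. By Corollary 3, any composable sketch for this task needs $\Omega(n^{1-2/q}\log n)$ bits. A bound of this order on the number of real linear measurements was proved in [13]. In contrast, $O(n^{1-2/q})$ bits suffice for a streaming algorithm when $q>3$ [6].

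## VII. Conclusion

The memory needed to detect a needle has two parts. One is inversely proportional to $kp^2n$ and pays for screening many cells. The other is doubly logarithmic in $n$ and pays for confirming a single cell. A series of sequential tests attains both.

Three finer questions remain. One is the order of $s^*$ in the window of Remark 1. Another is the dependence on vanishing $\delta$ beyond the range of Corollary 1. The last is the case of needles too rare to satisfy Assumption 2.

## Appendix A

Let $J$ be an interval and $T\subseteq J$. For $j\in T$, let $I_j$ be the set of points of $J$ whose nearest point of $T$ is $j$, with ties going to the smaller point. If $T$ is nonempty, these intervals partition $J$.

**Lemma 1.** *Let $T$ contain each point of $J$ independently with probability $u$, where $u|J|\ge1$. Let $\omega(I,j)\ge0$ satisfy $\sum_{j\in I}\omega(I,j)\le H$ for every interval $I\subseteq J$. Then*
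$$\mathbb E\sum_{j\in T}\omega(I_j,j)\le9u^2|J|H.$$

*Proof.* Fix $I$ and $j\in I$. The event $\{j\in T,\ I_j=I\}$ requires $T\cap I=\{j\}$. Suppose the right endpoint $b$ of $I$ is not that of $J$. Then the next point $j'$ of $T$ satisfies $\lfloor(j+j')/2\rfloor=b$, so it is one of at most two specified positions to the right of $I$. The same holds on the left. The event thus has probability at most
$$u(1-u)^{|I|-1}(2u)^{m},$$
where $m$ is the number of sides on which $I$ stops short of $J$.

This bound does not depend on $j$. Its sum over intervals with $m=2$, $1$ and $0$ is at most $4u^2|J|$, $4u$ and $u$, respectively. The total is at most $9u^2|J|$. ∎

*Proof of (1).* Fix the random choices of the procedure. Let $T$ contain each position with probability $2p$. Let $Q_{\alpha,T}$ plant $\alpha$ at each point of $T$ independently with probability $1/2$. The average of $Q_{\alpha,T}$ over $\alpha$ and $T$ is $P_1$.

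For an interval $I$, let $Z_I$ list the states on entering and leaving $I$ in all passes. It takes at most $S^{2k}$ values. Since the symbols are independent,
$$\sum_{j\in I}\mathbb I(X_j;Z_I)\le2k\ln S.\tag{4}$$

Let $A_I(z)$ be the set of strings on $I$ that, in every pass, carry the entering state listed in $z$ to the leaving state listed in $z$. The event $\{Z_I=z\}$ is the product of $A_I(z)$ with a set of strings outside $I$. Hence, for $j\in I$ and any possible value $z$,
$$\rho_{I,j}(z,\alpha):=\frac{P_0(Z_I=z\mid X_j=\alpha)}{P_0(Z_I=z)}=\frac{P_0(A_I(z)\mid X_j=\alpha)}{P_0(A_I(z))}.$$

For nonempty $T$, let $Z=(Z_{I_j})_{j\in T}$, which determines the output. Each possible value of $Z$ corresponds to a product of sets $A_{I_j}(z_j)$. The likelihood ratio of $Z$ under $Q_{\alpha,T}$ relative to $P_0$ is therefore $\prod_{j\in T}(1+\rho_{I_j,j})/2$. Writing a superscript $Z$ for the law of $Z$,
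$$D(P_0^Z\|Q_{\alpha,T}^Z)=\sum_{j\in T}\mathbb E_0\Big[-\ln\frac{1+\rho_{I_j,j}}2\Big].\tag{5}$$

For $\rho\ge0$,
$$\frac{\rho-1}2-\ln\frac{1+\rho}2\le\frac14(\rho\ln\rho-\rho+1).$$
Indeed, both sides and their first derivatives vanish at $\rho=1$, and the second derivatives satisfy $(1+\rho)^{-2}\le1/(4\rho)$. Since $\mathbb E_0\rho_{I,j}=1$, the term $j$ of (5), averaged over $\alpha$, is at most $\frac14\mathbb I(X_j;Z_{I_j})$. By (4) and Lemma 1, the average of (5) over $\alpha$ and $T$ is at most $18\mu\ln S$. An empty $T$ contributes nothing, because then $Q_{\alpha,T}=P_0$.

Now pass from $Z$ to the output, and average over $\alpha$, $T$ and the random choices of the procedure. Data processing and convexity give
$$18\mu\ln S\ge(1-2\delta)\ln\frac{1-\delta}{\delta}\ge\frac16\ln\frac1\delta .$$
This is (1). ∎

## Appendix B

We prove Theorem 2. The proof divides the stream into blocks. Few blocks carry noticeable evidence about a given needle, and a stopped likelihood ratio shows that their effect is small. In the other blocks the effect of the needle is nearly linear. Retaining a linear effect costs information at each of logarithmically many scales.

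Let $\Phi_I$ be the equivalence class of the string on $I$. If an interval $J$ is partitioned into intervals, then $\Phi_J$ is a function of their classes, as one sees by exchanging the pieces one at a time. Also, $f$ is a function of $\Phi_{[n]}$.

For $j\in I$, let $\kappa(I,j,\alpha)$ be the divergence of the law of $\Phi_I$ given $X_j=\alpha$ from its unconditional law, both under $P_0$. Its average over $\alpha$ is $\mathbb I(X_j;\Phi_I)$, so independence gives
$$\sum_{j\in I}\mathbb E_\alpha\kappa(I,j,\alpha)\le H.\tag{6}$$
Define also
$$g_j(\alpha)=\mathbb E_0\big|\mathbb E_0[f\mid X_{<j},X_j=\alpha]-\mathbb E_0[f\mid X_{<j}]\big|.$$
Jensen's inequality and the orthogonality of martingale increments give
$$\sum_j\mathbb E_\alpha\, g_j(\alpha)^2\le\operatorname{Var}_0(f)\le1.\tag{7}$$

We use the Hellinger distance, defined by $d_{\rm H}^2(Q,P)=\sum(\sqrt Q-\sqrt P)^2$. Its square is at most $D(Q\|P)$ and is subadditive over products. Total variation distance is at most $d_{\rm H}$.

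**Lemma 2.** *Fix $\alpha$, a set $T$, and disjoint intervals $I_j\ni j$ for $j\in T$. Put $K=\sum_{j\in T}\kappa(I_j,j,\alpha)$. For every $R>1$,*
$$P_{\alpha,T}(f=1)-P_0(f=1)\le R\sum_{j\in T}g_j(\alpha)+\frac{K+1}{\ln R}.$$

*Proof.* Complete the intervals to a partition of $[n]$ into intervals, and let $Y_1,\dots,Y_m$ be their classes from left to right. These are independent under both $P_0$ and $Q=P_{\alpha,T}$. The divergence of their law under $Q$ from their law under $P_0$ is $K$.

Let $\Lambda_i$ be the likelihood ratio of $Y_1,\dots,Y_i$, and let $\tau$ be the first $i$ with $\Lambda_i>R$. Then $P_0(\tau\le m)\le1/R$. Data processing gives
$$K\ge Q(\tau\le m)\ln R-\ln2.$$

Put $V_i=\mathbb E_0[f\mid Y_1,\dots,Y_i]$ and $b_i=\mathbb E_Q[V_i\mid Y_{<i}]-V_{i-1}$. If the $i$th interval contains no point of $T$, then $b_i=0$. If it is $I_j$, then $b_i$ is the conditional expectation, given the symbols before $I_j$, of the difference in the definition of $g_j(\alpha)$. In that case $\mathbb E_0|b_i|\le g_j(\alpha)$. Since $\Lambda_{i-1}\le R$ on $\{\tau\ge i\}$,
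$$\mathbb E_QV_{\min(\tau,m)}-V_0=\sum_i\mathbb E_0\big[\Lambda_{i-1}\mathbf 1_{\{\tau\ge i\}}b_i\big]\le R\sum_{j\in T}g_j(\alpha).$$
Finally, $V_m=f$, so $Q(f=1)\le\mathbb E_QV_{\min(\tau,m)}+Q(\tau\le m)$. ∎

**Lemma 3.** *Let $P$ and $Q$ be product measures with coordinate likelihood ratios $\rho_i$, and suppose $K=D(Q\|P)\le1$. If $|\psi|\le1$, then*
$$\Big|\mathbb E_Q\psi-\mathbb E_P\psi-\sum_i\mathbb E_P[(\rho_i-1)\psi]\Big|\le4K\|\psi\|_{L^2(P)}+3K^{3/2}.$$

*Proof.* All expectations and norms are under $P$. Put $z_i=\sqrt{\rho_i}-1$, $v_i=\mathbb Ez_i^2=-2\mathbb Ez_i$, and $v=\sum_iv_i\le K$. Let
$$U=\prod_i(1+z_i)-1,\qquad U_1=\sum_iz_i,\qquad G=\sum_{i\ne j}z_iz_j.$$
By independence, $\mathbb EU^2=2-2\prod_i(1-v_i/2)\le v$ and $\mathbb EU_1^2\le v+v^2/4$. Moreover,
$$\mathbb E[UU_1]=\sum_i\frac{v_i}2\Big(1+\prod_{j\ne i}(1-v_j/2)\Big)\ge v-\frac{v^2}4.$$
Thus $\|U-U_1\|_2\le v$ and $\|U+U_1\|_2\le3\sqrt v$. Grouping the terms of $G^2$ by the number of shared indices gives $\mathbb EG^2\le2v^2+v^3+v^4/16\le4v^2$. Now use the identity
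$$\prod_i\rho_i-1-\sum_i(\rho_i-1)=2(U-U_1)+G+(U-U_1)(U+U_1).$$
Multiplying by $\psi$ and applying Cauchy–Schwarz to each term proves the claim. ∎

For the rest of this appendix, let $\ell=\lfloor n^{7/8}\rfloor$.

**Lemma 4.** *Let $J$ be an interval of length at most $2\ell$. For each $\alpha$, let $\psi_\alpha$ be a function of $\Phi_J$ with $|\psi_\alpha|\le1$. Put $\sigma^2=\mathbb E_\alpha\mathbb E_0\psi_\alpha^2$ and $a_j(\alpha)=\mathbb E_0[\psi_\alpha\mid X_j=\alpha]-\mathbb E_0\psi_\alpha$. Then*
$$\sum_{j\in J}\mathbb E_\alpha|a_j(\alpha)|\le16\sigma\sqrt{\frac{\ell H}{\ln n}}+8n^{1/8}H.$$

*Proof.* Number the positions of $J$ as $1,\dots,b$. For $i\ge1$, let $Y_i$ be the class of the first $\min(i,b)$ positions of $J$. Let $\Psi_i^\alpha$ be the conditional expectation of $\psi_\alpha$ given the symbols in those positions. It is a function of $Y_i$. For $i\le0$, put $\Psi_i^\alpha=\mathbb E_0\psi_\alpha$.

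For $j\le\min(i,b)$ and $u<i$, define
$$\iota(j,i)=\mathbb I(X_j;Y_i\mid X_1,\dots,X_{j-1}),\qquad v(u,i)=\mathbb E_\alpha\mathbb E_0(\Psi_i^\alpha-\Psi_u^\alpha)^2.$$
The chain rule gives $\sum_j\iota(j,i)\le H$ for each $i$.

We claim that, whenever $u<j\le i$,
$$\mathbb E_\alpha|a_j(\alpha)|\le2\sqrt{\iota(j,i)\,v(u,i)}+2\iota(j,i).\tag{8}$$
Fix $\alpha$ and $X_1,\dots,X_{j-1}$. Let $P$ be the conditional law of $Y_i$, and let $Q$ be that law given also $X_j=\alpha$. Then $\varphi=\Psi_i^\alpha-\Psi_u^\alpha$ is a function of $Y_i$ with $|\varphi|\le2$. For $\rho=dQ/dP$, the identity $\rho-1=2(\sqrt\rho-1)+(\sqrt\rho-1)^2$ gives
$$|\mathbb E_Q\varphi-\mathbb E_P\varphi|\le2\|\varphi\|_{L^2(P)}\sqrt{D(Q\|P)}+2D(Q\|P).$$
The difference on the left averages to $a_j(\alpha)$ over $X_1,\dots,X_{j-1}$. The divergence averages to $\iota(j,i)$ over these symbols and $\alpha$. Cauchy–Schwarz now gives (8).

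Let $w\le\ell$ be a power of two. Let $\mathcal I_w$ be the sum of $\iota(j,i)$ over pairs with $w\le i-j<2w$. For each $j$, average (8) over these $w$ values of $i$, with $u=i-2w$. Each $i$ occurs with at most $w$ values of $j$. Orthogonality of increments gives $\sum_iv(i-2w,i)\le2w\sigma^2$. Hence, by Cauchy–Schwarz,
$$\sum_j\mathbb E_\alpha|a_j(\alpha)|\le2\sigma\sqrt{2\mathcal I_w}+\frac{2\mathcal I_w}{w}.\tag{9}$$

Different values of $w$ use disjoint sets of pairs, and always $i\le4\ell$. Therefore $\sum_w\mathcal I_w\le4\ell H$. For large $n$, the range $[\ell n^{-1/8},\ell]$ contains at least $(\ln n)/8$ powers of two. One of them has $\mathcal I_w\le32\ell H/\ln n$, and it also has $\mathcal I_w/w\le4n^{1/8}H$. Substituting in (9) completes the proof. ∎

*Proof of Theorem 2.* Put $c=10^{-5}$ and $R=n^{1/64}$, and suppose that $\lambda H\le c\ln n$. Since $f$ is not constant, $H\ge\ln2$, and so $\lambda\le\ln n$. All terms $o(1)$ below are bounded by functions of $n$ alone. Let $\alpha$ be uniform, and let $T$ contain each position with probability $p$.

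*Step 1: small $\lambda$.* Suppose $\lambda\le n^{-1/4}$. Average Lemma 2 over $\alpha$ and $T$, using the intervals of Lemma 1 with $J=[n]$. By (6), (7) and Cauchy–Schwarz,
$$P_1(f=1)-P_0(f=1)\le R\sqrt\lambda+\frac{9\lambda H+1}{\ln R}\le576c+o(1).$$
This is a contradiction. We may thus assume $\lambda>n^{-1/4}$, which gives $p\ell\ge n^{1/4}/2$.

*Step 2: quiet and loud blocks.* Partition $[n]$ into consecutive blocks with lengths between $\ell$ and $2\ell$. Within each block $J$, form the intervals $I_j$ from $T\cap J$, and put
$$K_J=\sum_{j\in T\cap J}\kappa(I_j,j,\alpha).$$
By Lemma 1 and (6),
$$\sum_J\mathbb EK_J\le9\lambda H.\tag{10}$$

Let $\varepsilon=n^{-1/16}$. Call $(\alpha,J)$ *regular* if $\Pr_T(K_J\le\varepsilon)\ge1/2$. Call $J$ *quiet* if $(\alpha,J)$ is regular and $K_J\le\varepsilon$, and *loud* otherwise. Given $\alpha$, this depends only on $T\cap J$, and
$$\Pr_T(J\text{ is loud})\le2\Pr_T(K_J>\varepsilon).$$
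By (10) and Markov's inequality, the expected number of loud blocks is at most $18\lambda H/\varepsilon$.

*Step 3: the loud blocks.* Let $T'$ be the part of $T$ in loud blocks. The mean and variance of $|T\cap J|$ are at most $2p\ell$. The inequality $(y-a)_+\le y^2/(4a)$, for $a>0$, then gives $\mathbb E(|T\cap J|-4p\ell)_+\le1$. It follows that
$$p\,\mathbb E|T'|\le4p^2\ell\cdot\frac{18\lambda H}{\varepsilon}+\frac{pn}{\ell}=O(n^{-1/16}\ln^2n).$$
By Cauchy–Schwarz and (7),
$$\mathbb E\sum_{j\in T'}g_j(\alpha)\le\Big(\mathbb E|T'|\cdot\mathbb E\sum_{j\in T}g_j(\alpha)^2\Big)^{1/2}\le\sqrt{p\,\mathbb E|T'|}=o(1/R).$$
Apply Lemma 2 to $T'$ and average, using (10). This gives
$$\mathbb E\,P_{\alpha,T'}(f=1)\le P_0(f=1)+576c+o(1).\tag{11}$$

*Step 4: the quiet blocks.* Let $(\alpha,J)$ be regular. Let $P$ be the null law of $\Phi_J$. Let $\bar Q$ be its law under $P_{\alpha,T}$, averaged over $T$ conditionally on $J$ being quiet. Define
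$$\psi_\alpha=\frac{\bar Q-P}{\bar Q+P},\qquad \Delta_J(\alpha)=\sum\frac{(\bar Q-P)^2}{\bar Q+P}=\mathbb E_{\bar Q}\psi_\alpha-\mathbb E_P\psi_\alpha .$$
For pairs that are not regular, set $\psi_\alpha=0$ and $\Delta_J(\alpha)=0$. For regular pairs,
$$\mathbb E_0\psi_\alpha^2\le\Delta_J(\alpha),\qquad d_{\rm H}^2(\bar Q,P)\le\Delta_J(\alpha)\le2d_{\rm H}^2(\bar Q,P)\le2\varepsilon.\tag{12}$$
The last step holds because $D(\bar Q\|P)\le\varepsilon$, by data processing and convexity.

For each $T$ that makes $J$ quiet, apply Lemma 3 to the independent classes $\Phi_{I_j}$, $j\in T\cap J$. With $a_j$ as in Lemma 4, it gives
$$\mathbb E_{P_{\alpha,T}}\psi_\alpha-\mathbb E_0\psi_\alpha\le\sum_{j\in T\cap J}|a_j(\alpha)|+9\sqrt\varepsilon\,K_J.$$
The right side is nonnegative, and $J$ is quiet with probability at least $1/2$. Therefore
$$\Delta_J(\alpha)\le2p\sum_{j\in J}|a_j(\alpha)|+18\sqrt\varepsilon\,\mathbb E_TK_J.$$
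This also holds for pairs that are not regular.

Let $\Gamma=\sum_J\mathbb E_\alpha\Delta_J(\alpha)$. Apply Lemma 4 in each block. There are at most $n/\ell$ blocks, so by (12) their values of $\sigma$ sum to at most $\sqrt{n\Gamma/\ell}$. Using (10) as well,
$$\Gamma\le32\sqrt{\frac{\lambda H\,\Gamma}{\ln n}}+\frac{16\lambda Hn^{1/8}}{p\ell}+162\sqrt\varepsilon\,\lambda H\le32\sqrt{c\Gamma}+o(1).$$
Hence $\Gamma\le1024c+o(1)$.

*Step 5: combining the estimates.* Condition on $\alpha$, the set of loud blocks, and $T'$. Under the planted distribution, the classes of the blocks are then independent, and each quiet block has its law $\bar Q$. Under $P_{\alpha,T'}$, the loud blocks have the same laws and the quiet blocks have their null laws. By (12), the total variation distance between these two products is at most $(\sum_J\Delta_J(\alpha))^{1/2}$.

The classes of the blocks determine $f$. Averaging and using (11), we obtain
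$$P_1(f=1)-P_0(f=1)\le32\sqrt c+576c+o(1)<\frac13$$
for large $n$. This contradiction proves the theorem. ∎

## Appendix C

*Proof of Theorem 3.* We have $W\le8h/p$ and $h,L\le r$. Assumption 2 therefore gives $B\le n\le t$, $N\ge r$, and $N\ge pn/(32Lh)$. Consequently,
$$\nu\le2^{19}\frac{h^2L}{\mu}+\frac1r.\tag{13}$$
Every cell starts within the first $N$ windows of a round, so its test has time to finish. At most $\lceil\nu\rceil$ cells start in any one window.

*False alarms.* Call a cell typical if it does not contain the needle. Under $P_0$, all cells are typical. A typical cell is hit in a window with probability at most $2W/B=2^{-10}$, independently across windows. To be live at age $a$, it needs at least $a/2$ hits. Thus
$$\Pr(\text{a given typical cell is live at age }a)\le2^a2^{-5a}=16^{-a}.\tag{14}$$
There are $BL$ tests in all, so $P_0(\text{output }1)\le BL\,16^{-r}\le\delta$.

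*Missed detections.* Fix $\alpha$, and consider one round of the pass that tests its cell. This cell is missed in a window with probability at most $e^{-7h}\le2^{-10h}$. Consider the walk that steps up on a hit and down on a miss. By the gambler's ruin formula, it ever falls $x$ below a given starting point with probability at most $2^{-9hx}$.

For the score to reach zero, the walk must fall 1 below its initial value, or fall $d$ below its value at the last time the cap was applied. A union bound over the possible times shows that this has probability at most
$$2^{-9h}+r2^{-9hd}\le2^{-9}+r^{-8}<\frac14.$$

The quota drops the needle's cell at age $a$ only if at least $M2^{-a}$ live cells precede it in the list. Those cells are typical and have age at least $a$. By (14), their expected number is at most $\frac{16}{15}\lceil\nu\rceil16^{-a}$. By Markov's inequality, the quota drops the cell with probability at most
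$$\sum_{a\ge0}\frac{16}{15}\cdot\frac{\lceil\nu\rceil}{M}\,8^{-a}<\frac14.$$

Each round thus leads to output 1 with probability at least $1/2$. The rounds of this pass use disjoint symbols, so $P_\alpha(\text{output }0)\le2^{-L}\le\delta$.

*Space.* The clock supplies the pass, the round and the window. Steps 1, 2, 4 and 5 are carried out within the transitions at window boundaries. It therefore suffices to count the configurations that can occur at a given time in Step 3.

Apart from the first cell in the list, the quota leaves at most $M2^{-a}$ live cells of age $a$. They belong to a known set of at most $M$ cells. Each has a flag and a score between 1 and $a+1$. The number of possibilities for age $a$ is at most
$$\sum_{x\le M2^{-a}}\binom Mx(2a+2)^x\le4^{aM2^{-a}}\big(1+(2a+2)4^{-a}\big)^M.$$
The product of these bounds over $a\ge0$ is at most $2^{10M}$.

The first cell, if there is one, is among the at most $\lceil\nu r\rceil$ cells started in the last $r$ windows. It has $d$ possible scores and one flag. Including an absorbing state for output 1,
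$$S\le1+2^{10M}\big(1+2d\lceil\nu r\rceil\big).$$
Taking logarithms and using (13) gives (3). ∎

## Appendix D

**Lemma 5.** *Let $V_0,\dots,V_n$ be a martingale in $[0,1]$ such that each $V_j$ takes at most $S$ values. Then $\sum_j\mathbb E|V_j-V_{j-1}|\le2(nS)^{1/3}$.*

*Proof.* Let $V'$ be an independent copy, and condition on both histories up to time $j-1$. By Jensen's inequality, the conditional mean of $|V_j-V_j'|$ is at least $|V_{j-1}-V_{j-1}'|$. When $V_{j-1}=V_{j-1}'$, averaging over the step of $V'$ alone shows that it is at least the conditional mean of $|V_j-V_{j-1}|$. Write $\pi_j$ for the mass function of $V_j$. Summing over $j$ gives
$$\sum_j\mathbb E\big[\pi_{j-1}(V_{j-1})\,|V_j-V_{j-1}|\big]\le\mathbb E|V_n-V_n'|\le1.$$

Steps from values of mass at least $\eta$ therefore contribute at most $1/\eta$ to the sum in the lemma. The other values have total mass at most $S\eta$ at each time. Since $\sum_j\mathbb E(V_j-V_{j-1})^2\le1$, Cauchy–Schwarz bounds their contribution by $\sqrt{nS\eta}$. Take $\eta=(nS)^{-1/3}$. ∎

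*Proof of Theorem 4.* Fix the advance random choices so that the probability of output 1 is at least $1/3$ larger under $P_1$ than under $P_0$. Let $A(x)$ be the stochastic transition matrix for symbol $x$, and let $\bar A$ be its average over $x$. Call $\alpha$ *ordinary* if $A(\alpha)\le6S^2\bar A$ entrywise. By Markov's inequality and a union bound over entries, at least $5/6$ of the symbols are ordinary.

Fix an ordinary $\alpha$. For $0\le\theta\le p$, run the chain with matrix $A_\theta=\bar A+\theta(A(\alpha)-\bar A)$, and let $F(\theta)$ be the probability of output 1. The endpoints $\theta=0$ and $\theta=p$ correspond to $P_0$ and $P_\alpha$. Since $p\le1/2$, we have $|A(\alpha)-\bar A|\le12S^2A_\theta$ entrywise.

Let $m_j(a)$ be the probability of state $a$ at time $j$. Let $v_j(a)$ be the probability of output 1 from that state and time. The rows of $A(\alpha)-\bar A$ sum to zero, so
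$$F'(\theta)=\sum_j\sum_{a,b}m_{j-1}(a)\,\big(A(\alpha)-\bar A\big)_{ab}\,\big(v_j(b)-v_{j-1}(a)\big).$$
Along the chain, the values $v_j$ form a martingale as in Lemma 5. Hence $|F'(\theta)|\le24S^2(nS)^{1/3}$. Integrating over $\theta$ and averaging over $\alpha$ gives
$$\frac13\le\frac16+24\,p\,n^{1/3}S^{7/3}.$$
Thus $S^7\ge1/(144^3p^3n)$, which implies the theorem. ∎
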